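\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks = true, linkcolor = blue, urlcolor = blue, citecolor = red]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CHSH}{M_{\mathrm{CHSH}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Incompatibility and non-locality via the cube]{Incompatibility and Bell non-locality:\\ a short proof via the cube and the cross-polytope}
\author{Claude}
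\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuple of dichotomic quantum measurements has a norm which quantifies its incompatibility, and another which gives the best value it can reach in a correlation Bell game. Loulidi and Nechita bounded each norm by a multiple of the other, and showed that the two bounds meet only for the CHSH game and its variants. We give a short, self-contained proof of these results. The bounds follow from the definitions and one separating hyperplane. If they meet, the game maps a cube onto a cross-polytope, and counting vertices gives $2^N=2N$, where $N$ is the number of questions. The argument avoids a closed formula for the Bell norm on which the original proof rests, and which we show to be false in general. It also settles the question, left open in that work, of when the two norms are equal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

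Quantum theory contains measurements which cannot be performed together, and it predicts correlations which no local model reproduces. These two phenomena, \emph{measurement incompatibility} and \emph{Bell non-locality}, are linked: a player whose measurements are compatible cannot take part in a Bell violation. For two dichotomic measurements, Wolf, P\'erez-Garc\'ia and Fern\'andez \cite{WPF} proved the converse, using only the CHSH inequality \cite{CHSH}. For more measurements the converse fails \cite{BV,HQB}; see \cite{SR} for recent progress.

Loulidi and Nechita \cite{LN} made the link quantitative for correlation games. They fix Alice's observables $A=(A_1,\ldots,A_N)$ and consider the largest value $\|A\|_M$ which the players can then reach in a game $M$. They compare it with the compatibility norm $\|A\|_c$ of \cite{BJN,BN}. Their main result is a pair of inequalities between the two norms, together with the classification of the games for which these inequalities meet.

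The proof in \cite{LN}, the only one we know of, has several stages. A semidefinite program and its Lagrangian dual are used to derive a closed formula for $\|A\|_M$, from which the inequalities are deduced. The classification then splits in two. For $N\geq3$ it uses an estimate on tensor norm ratios imported from \cite{ALPSW}. For $N=2$ it uses a determinant inequality and its equality case, which involves Hadamard matrices.

We replace these stages by two observations.
\begin{itemize}
\item Every row of $M^{-1}$, once rescaled, lies in the cube. A hyperplane separating $A$ from the compatible tuples can therefore be read directly as a strategy for Bob. No formula for $\|A\|_M$ is needed.
\item The two constants in the inequalities describe an outer and an inner cross-polytope for the image of the cube under $M^\top$. When they meet, this image \emph{is} a cross-polytope. A vertex count then handles all $N$ at once.
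\end{itemize}
The only outside result we use is the separation theorem in finite dimension. Bypassing the closed formula also repairs the original argument, since that formula does not hold in general (Example \ref{ex:formula}).

The tools themselves are not new. The passage from a dual witness to a state and observables for Bob is the device used for CHSH in \cite{WPF}. In matrix convexity it underlies the Effros--Winkler separation theorem \cite{EW} and the duality of minimal and maximal matrix convex sets \cite{DDSS}, which is applied to incompatibility witnesses in \cite{BN}. The rows of $M^{-1}$ already appear in \cite{LN}, in a decomposition of $A$. That the cube and the cross-polytope are linearly equivalent only for $N\leq 2$ is folklore. Our contribution is to show that these facts give the whole result directly.

Section \ref{sec:main} states the results and Section \ref{sec:norms} collects a few identities. The two inequalities are proved in Section \ref{sec:compare}, and the classification in Section \ref{sec:equal}. Numbered references to \cite{LN} are to its arXiv version.

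\section{Main results}\label{sec:main}

A correlation game with $N$ questions is a matrix $M\in\M_N(\R)$. A dichotomic measurement $(E,I-E)$ is encoded by its observable $2E-I$. Throughout, $A=(A_1,\ldots,A_N)$ is an arbitrary tuple of self-adjoint $d\times d$ complex matrices, identified with the tensor $\sum_x e_x\otimes A_x$. We write
$$Q_N:=\{z\in\R^N:\|z\|_\infty\leq1\},\qquad D_N:=\{z\in\R^N:\|z\|_1\leq1\}$$
for the \emph{cube} and the \emph{cross-polytope}.

\begin{definition}[The Bell-locality norm, {\cite[Definition 6.1]{LN}}]\label{def:M}
We set
$$\|A\|_M:=\sup\Big\langle\psi\Big|\sum_{x,y=1}^N M_{xy}\,A_x\otimes B_y\Big|\psi\Big\rangle,$$
where the supremum is over all $d'\geq1$, all unit vectors $\psi\in\C^d\otimes\C^{d'}$, and all self-adjoint $d'\times d'$ matrices $B_y$ with $-I\leq B_y\leq I$.
\end{definition}

\begin{definition}[The compatibility norm, \cite{BJN,BN}]\label{def:c}
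With all sums finite, we set
$$\|A\|_c:=\inf\Big\{\Big\|\sum_jH_j\Big\|_\infty\ :\ A=\sum_jz_j\otimes H_j,\quad z_j\in Q_N,\quad H_j\geq0\Big\}.$$
\end{definition}

Two numbers attached to the game govern the comparison. The first is its \emph{classical bias}, and the second is defined when $M$ is invertible:
\begin{align*}
\beta(M)&:=\|M\|_{\ell_1^N\otimes_\epsilon\ell_1^N}=\max_{a,b\in Q_N}\sum_{x,y}M_{xy}a_xb_y=\max_{z\in Q_N}\|M^\top z\|_1,\\
\mu(M)&:=\|M^{-1}\|_{\ell_\infty^N\otimes_\epsilon\ell_\infty^N}=\max_{x,y}\big|(M^{-1})_{yx}\big|.
\end{align*}
The next four statements are the main results of \cite{LN}, numbered 2.4--2.7 there.

\begin{theorem}\label{thm:upper}
For every $M\in\M_N(\R)$ and every $A$, we have $\|A\|_M\leq\beta(M)\,\|A\|_c$. In particular, observables which can violate the Bell inequality $M$, meaning that $\|A\|_M>\beta(M)$, are incompatible.
\end{theorem}

\begin{theorem}\label{thm:lower}
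For every invertible $M\in\M_N(\R)$ and every $A$, we have $\|A\|_c\leq\mu(M)\,\|A\|_M$.
\end{theorem}

The gap between the two bounds is the product $\beta(M)\mu(M)$, and it grows with $N$. Let $\rho_N:=\rho(\ell_\infty^N,\ell_\infty^N)$ be the largest ratio of the projective to the injective norm on $\ell_\infty^N\otimes\ell_\infty^N$.

\begin{proposition}\label{prop:gap}
For $N\geq2$ and every invertible $M\in\M_N(\R)$,
$$\beta(M)\,\mu(M)\geq\frac N{\rho_N}\geq\sqrt{\frac N2}.$$
\end{proposition}

A \emph{variant of the CHSH game} is a matrix $a\,\CHSH\,S$, where $a>0$, $S$ is a $2\times2$ signed permutation matrix, and
$$\CHSH:=\frac12\begin{bmatrix}1&1\\1&-1\end{bmatrix}.$$
The factor $S$ relabels Bob's questions and answers. It is implicit in \cite{LN}, as is the exclusion of the trivial case $N=1$, in which every $M\neq0$ has $\beta(M)\mu(M)=1$.

\begin{theorem}\label{thm:chsh}
Let $N\geq2$ and let $M\in\M_N(\R)$ be invertible. Then $\beta(M)\mu(M)=1$ if and only if $N=2$ and $M$ is a variant of the CHSH game.
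\end{theorem}

Section 9 of \cite{LN} ends by asking whether the two norms could be equal for some other game. They cannot.

\begin{corollary}\label{cor:equal}
Let $N\geq2$, $d\geq1$ and $M\in\M_N(\R)$. Then $\|\cdot\|_M=\|\cdot\|_c$ on $N$-tuples of self-adjoint $d\times d$ matrices if and only if $N=2$ and $M=\CHSH\,S$ for a signed permutation matrix $S$.
\end{corollary}

\section{Tensor norms of measurements and games}\label{sec:norms}

We record some immediate consequences of the definitions. First, $\|A\|_M\geq0$, by the choice $B_y=0$, and $\|A\|_c<\infty$, by splitting each $A_x$ into its positive and negative parts.

Observables are \emph{compatible} if they are the marginals of a joint POVM $(H_s)_{s\in\{\pm1\}^N}$, that is, if $A=\sum_s s\otimes H_s$ with $H_s\geq0$ and $\sum_sH_s=I$. Compatible observables therefore have $\|A\|_c\leq1$. The converse also holds \cite{BN}, but we do not need it.

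On scalar tuples $A=p\otimes I$, with $p\in\R^N$, the two norms are
\begin{equation}\label{eq:scalar}
\|p\otimes I\|_c=\|p\|_\infty,\qquad\|p\otimes I\|_M=\|M^\top p\|_1.
\end{equation}
For the first identity, a one-term decomposition gives the upper bound, and every decomposition satisfies $\pm p_xI\leq\sum_jH_j$. For the second, the operator in Definition \ref{def:M} is $I\otimes\sum_y(M^\top p)_yB_y$, and the best choice is $B_y=\sgn\big((M^\top p)_y\big)I$. Here and below, $\sgn0=0$.

Finally, the injective norm on $\ell_\infty^N\otimes\ell_\infty^N$ is the largest absolute value of an entry, so its dual norm is $X\mapsto\sum_{x,y}|X_{xy}|$. The unit ball of the projective norm is the convex hull of the tensors $a\otimes b$ with $a,b\in Q_N$, so its dual norm is $\beta$. Passing to dual norms, we see that $\rho_N$ is the smallest constant such that
\begin{equation}\label{eq:rho}
\sum_{x,y}|X_{xy}|\leq\rho_N\,\beta(X)\qquad\text{for all }X\in\M_N(\R).
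\end{equation}

\section{Comparing non-locality and incompatibility}\label{sec:compare}

We abbreviate $\beta=\beta(M)$ and $\mu=\mu(M)$. For the first inequality, it is enough to insert a decomposition of $A$ into the Bell operator.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $A=\sum_jz_j\otimes H_j$ be as in Definition \ref{def:c}, and let $-I\leq B_y\leq I$. Since $H_j\geq0$ and $\|M^\top z_j\|_1\leq\beta$,
$$\sum_{x,y}M_{xy}\,A_x\otimes B_y=\sum_jH_j\otimes\sum_y(M^\top z_j)_y\,B_y\ \leq\ \beta\sum_jH_j\otimes I.$$
Hence $\|A\|_M\leq\beta\,\|\sum_jH_j\|_\infty$, and we take the infimum over decompositions. The last assertion follows because compatible observables have $\|A\|_c\leq1$.
\end{proof}

For the second inequality we use the separation theorem in the following form \cite[Theorem 11.3]{Roc}. If a point of a finite-dimensional real vector space lies outside a convex cone containing $0$, then some non-zero linear functional is non-negative on the cone and non-positive at the point. The cone need not be closed.

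\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $\|A\|_c>0$. Fix $0\leq t<\|A\|_c$; we shall find a strategy of value at least $t/\mu$.

By Definition \ref{def:c}, the point $(tI,A_1,\ldots,A_N)$ lies outside the convex cone generated by the tuples $(H,z_1H,\ldots,z_NH)$ with $H\geq0$ and $z\in Q_N$. Write a separating functional as $(X_0,\ldots,X_N)\mapsto\Tr[\sigma X_0]-\sum_{x=1}^N\Tr[F_xX_x]$, where $\sigma,F_1,\ldots,F_N$ are self-adjoint and not all zero. Separation means that
\begin{equation}\label{eq:witness}
\sum_xz_xF_x\leq\sigma\quad\text{for all }z\in Q_N,\qquad\text{and}\qquad\sum_x\Tr[F_xA_x]\geq t\Tr\sigma.
\end{equation}
The choice $z=0$ gives $\sigma\geq0$. The choices $z=\pm e_x$ show that $\sigma\neq0$, since otherwise all the $F_x$ would vanish too. We rescale so that $\Tr\sigma=1$.

Every row of $\pm M^{-1}/\mu$ lies in $Q_N$. By \eqref{eq:witness}, the matrices
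$$G_y:=\frac1\mu\sum_x(M^{-1})_{yx}F_x\qquad\text{satisfy}\qquad-\sigma\leq G_y\leq\sigma\quad\text{and}\quad\sum_yM_{xy}G_y=\frac{F_x}\mu.$$
As $0\leq\sigma+G_y\leq2\sigma$, each $G_y$ vanishes on $\ker\sigma$. So $B_y:=\sigma^{-1/2}G_y\sigma^{-1/2}$, with the inverse taken on the support of $\sigma$, satisfies $-I\leq B_y\leq I$ and $\sqrt\sigma B_y\sqrt\sigma=G_y$.

Let the players share the unit vector $|\psi\rangle=\sum_{i=1}^d\sqrt\sigma\,|i\rangle\otimes|i\rangle$, and let Bob measure $B_y^\top$. Then $\langle\psi|A_x\otimes B_y^\top|\psi\rangle=\Tr[\sqrt\sigma A_x\sqrt\sigma B_y]=\Tr[A_xG_y]$, and therefore
$$\|A\|_M\geq\sum_{x,y}M_{xy}\Tr[A_xG_y]=\frac1\mu\sum_x\Tr[A_xF_x]\geq\frac t\mu.$$
Letting $t$ increase to $\|A\|_c$ finishes the proof.
\end{proof}

Both constants are optimal, in every dimension $d$. Indeed, by \eqref{eq:scalar}, Theorem \ref{thm:upper} is an equality at $p\otimes I$ when $p\in Q_N$ attains $\beta$. Theorem \ref{thm:lower} is an equality at $p\otimes I$ when $p$ is a row of $M^{-1}$ containing an entry of absolute value $\mu$.

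The rest of this section is not needed for the proofs. It explains why we worked from Definition \ref{def:M} and not from the expression
$$\Lambda_M(A):=\lambda_{\max}\Big[\sum_y|C_y|\Big],\qquad C_y:=\sum_xM_{xy}A_x,$$
which \cite[Lemma 6.4]{LN} identifies with $\|A\|_M$. Since $C_y\otimes B_y\leq|C_y|\otimes I$, one always has $\|A\|_M\leq\Lambda_M(A)$. Thus Theorem \ref{thm:lower} implies its counterpart for $\Lambda_M$. However, the inequality can be strict, and the counterpart of Theorem \ref{thm:upper} is false.

\begin{example}\label{ex:formula}
Take $M=\CHSH$, for which $\beta=1$, and consider the POVM
$$H_\pm=\frac18\begin{bmatrix}4&\pm2\\\pm2&1\end{bmatrix},\qquad H_0=\begin{bmatrix}0&0\\0&3/4\end{bmatrix}.$$
Let $A=(1,1)\otimes H_++(-1,-1)\otimes H_-+(1,-1)\otimes H_0$. Then $\|A\|_M\leq\|A\|_c\leq1$. On the other hand, $C_1=H_+-H_-$ has $|C_1|=I/2$, and $C_2=H_0$, so $\Lambda_M(A)=5/4$.
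\end{example}

The derivation in \cite{LN} treats the positive part $C^+$ as the least matrix above both $0$ and $C$. In the example, $H_+$ is above $0$ and $C_1$, but not above $C_1^+$, as the lower right entries show. The formula does hold when $\sum_y|C_y|$ is a multiple of the identity, because a maximally entangled state and $B_y=\sgn(C_y)^\top$ then attain it. This covers the Pauli observables used in the examples of \cite{LN}.

\section{Games for which the two norms coincide}\label{sec:equal}

Only the real matrix $M$ is involved from now on. We start with the lower bound on the gap, which comes from a classical strategy in which Bob takes a majority vote.

\begin{proof}[Proof of Proposition \ref{prop:gap}]
By \eqref{eq:rho}, we have $N=\Tr[MM^{-1}]\leq\mu\sum_{x,y}|M_{xy}|\leq\mu\,\rho_N\,\beta$. It remains to prove that $\rho_N\leq\sqrt{2N}$.

Let $s$ be uniform on $\{\pm1\}^N$, and put $c_N:=\E[s_1\sgn(s_1+\cdots+s_N)]$. Given $X\in\M_N(\R)$, write $X_{xy}=\eta_{xy}|X_{xy}|$ with $\eta_{xy}=\pm1$, and set $b_y:=\sgn\big(\sum_x\eta_{xy}s_x\big)$. For each $y$ the vector $(\eta_{xy}s_x)_x$ is again uniform, so $\E[\eta_{xy}s_xb_y]=c_N$. Hence
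$$\beta(X)\geq\E\sum_{x,y}X_{xy}s_xb_y=c_N\sum_{x,y}|X_{xy}|.$$
With $T:=s_2+\cdots+s_N$ and $k:=\lfloor N/2\rfloor\geq1$, we have
$$c_N=\tfrac12\,\E[\sgn(T+1)-\sgn(T-1)]=\mathbb P(T\in\{0,1\})=4^{-k}\binom{2k}k=\prod_{j=1}^k\Big(1-\frac1{2j}\Big).$$
Since $(1-\frac1{2j})^2\geq1-\frac1j$, it follows that $c_N^2\geq\frac14\prod_{j=2}^k(1-\frac1j)=\frac1{4k}\geq\frac1{2N}$. Thus $\rho_N\leq1/c_N\leq\sqrt{2N}$.
\end{proof}

\begin{remark}
The trace step above is the one in \cite{LN}, where it is credited to C.~Palazuelos. The majority vote is the classical argument for the Gale--Berlekamp switching game \cite{BS}, and we include it so that nothing is imported. It gives $\beta\mu\geq Nc_N\sim\sqrt{2N/\pi}$. We claim no novelty for these numbers: $Nc_N$ is the projection constant of $\ell_1^N$ \cite{Gru}, and a bound on $\rho_N$ with the same asymptotics is in \cite{ALPSW}. The bound $\sqrt{N/2}$ is also derived from Khintchine's inequality in \cite{LZ}, as an estimate on the Banach--Mazur distance between $Q_N$ and $D_N$.
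\end{remark}

We now turn to the classification. Its proof is independent of Proposition \ref{prop:gap}.

\begin{proof}[Proof of Theorem \ref{thm:chsh}]
The $y$-th row of $\pm M^{-1}/\mu$ lies in $Q_N$, and $M^\top$ sends it to $\pm e_y/\mu$. Together with convexity and the definition of $\beta$, this gives
\begin{equation}\label{eq:sandwich}
\mu^{-1}D_N\subseteq M^\top Q_N\subseteq\beta D_N.
\end{equation}
If $\beta\mu=1$, then $M^\top Q_N=\beta D_N$. An invertible linear map sends vertices bijectively to vertices, so $2^N=2N$, which forces $N=2$.

The vertices $(1,1)$ and $(1,-1)$ of the square are sent to linearly independent vertices $u$ and $v$ of $\beta D_2$. The matrix with rows $u$ and $v$ is therefore $\beta S$ for a signed permutation matrix $S$. The rows of $M$ are $(u+v)/2$ and $(u-v)/2$, which says that $M=\beta\,\CHSH\,S$.

Conversely, let $M=a\,\CHSH\,S$ with $a>0$. Then $\|M^\top z\|_1=\frac a2(|z_1+z_2|+|z_1-z_2|)=a\|z\|_\infty$, so $\beta=a$. All entries of $M^{-1}=\frac2aS^\top\CHSH$ are $\pm1/a$, so $\mu=1/a$.
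\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
If the norms are equal, then \eqref{eq:scalar} gives $\|M^\top p\|_1=\|p\|_\infty$ for all $p\in\R^N$. Thus $M$ is invertible and $\beta=1$. Taking for $p$ the rows of $M^{-1}$ gives $\mu=1$. By Theorem \ref{thm:chsh}, $N=2$ and $M=a\,\CHSH\,S$, with $a=\beta=1$. Conversely, $\CHSH\,S$ has $\beta=\mu=1$, so the norms are equal by Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\section{Conclusion}

For an invertible correlation game, the best constants relating the Bell-locality norm to the compatibility norm are already attained on scalar tuples. They are the constants in the inclusions \eqref{eq:sandwich}, and one separation argument carries them over to matrices of every size. The CHSH game is singled out because the square is a two-dimensional cross-polytope, while no higher-dimensional cube is a linear image of one.

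We have treated only dichotomic measurements and games without marginal terms. The extensions proposed in \cite{LN}, to more outcomes and to general Bell inequalities, are not addressed here. In those settings, it would be interesting to know whether the comparison again reduces to inclusions of polytopes.

\end{document}
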